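\documentclass{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{{\mathbb R}}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\eps}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[thm]{Example}

\begin{document}
\title{Cell Bounds for Delta-Matroid Subdivisions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 52B40; Secondary 14T15, 14M15, 14M25}

\begin{abstract}
Consider a subdivision of the $n$-dimensional demicube into even delta-matroid polytopes. We prove that at most $(n-2)2^{n-3}$ of its maximal cells are connected, and that this number is attained for every $n\ge3$. This is the type $D$ analogue of Speyer's bound on the maximal cells of a matroid subdivision. For each fixed $j$ we find the asymptotics of the largest number of cells with $j$ components. We also show that the largest total number of cells lies between $2.17^n$ and $11^{n/3}<2.224^n$ for large $n$. The upper bounds hold for all subdivisions, and the examples come from points of the spinor variety over a valued field.
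\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

A point of the Grassmannian $Gr(r,n)$ over a valued field, with nonzero Pl\"ucker coordinates, subdivides a hypersimplex into matroid polytopes. Speyer \cite{Sp1} proved that a subdivision into matroid polytopes has at most $\binom{n-2}{r-1}$ maximal cells, and that this is sharp. The proof uses Crapo's beta invariant, which is additive over the maximal cells and positive on each of them. His conjectured bounds for the faces of lower dimension were proved in \cite{Sp2} for subdivisions realizable in characteristic zero, and later in general through \cite{FSS,BF}.

In Lie type $D$ the Grassmannian is replaced by the spinor variety, the hypersimplex by the demicube, and matroids by even delta-matroids. Rinc\'on \cite{Rin} developed the resulting theory of \emph{isotropical linear spaces}, computed the cases $n\le5$, and raised the question of an analogue of Speyer's bounds.

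There are two new difficulties. The direct analogue of the beta invariant vanishes on even delta-matroids. Moreover, a maximal cell can be a product of smaller cells, which never happens in type $A$.

We prove the sharp bound for connected maximal cells, and an asymptotically sharp bound for cells with any fixed number of components. Products turn out to change the exponential order of the total: Speyer's bounds add up to $2^{n-2}$ over all ranks, whereas the demicube has subdivisions with more than $2.17^n$ cells. We do not find the exact maximum of the total, and we do not treat faces of lower dimension.

\subsection{Methods and Results}
Let $E$ be a set of size $n$. A \emph{$\Delta$-polytope} on $E$ is the convex hull of a nonempty subset of $\{\pm1\}^E$ in which the two ends of every edge differ in at most two coordinates. It is \emph{even} if they always differ in exactly two. Up to rescaling, these are the polytopes of delta-matroids and of even delta-matroids \cite{BGW}. The \emph{components} of a $\Delta$-polytope are the factors in its finest decomposition as a product along a partition of $E$. It is \emph{connected} if it has one component.

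For $n\ge3$, the \emph{demicube} $H_n$ is the convex hull of the sign vectors with product $1$. A \emph{subdivision} of an $n$-dimensional $\Delta$-polytope $P$ is a set of $n$-dimensional $\Delta$-polytopes, called \emph{cells}, with disjoint interiors and union $P$. We do not assume that the subdivision is regular, or that cells meet face to face. Every cell of a subdivision of $H_n$ is even.

Let $F(n)$ be the largest number of cells in a subdivision of $H_n$, and let $F_j(n)$ be the largest number of cells with exactly $j$ components.

\begin{thm}\label{T:sharp}
For every $n\ge3$ we have
\[
F_1(n)=(n-2)\,2^{n-3}.
\]
For every $j\ge1$ we have $F_j(n)\le 2^{n-3j}\binom nj$, and for fixed $j$,
\[
F_j(n)=\Bigl(1-O\Bigl(\frac{\log n}{n}\Bigr)\Bigr)\,2^{n-3j}\binom nj .
\]
\end{thm}

\begin{thm}\label{T:total}
Every subdivision of the $n$-cube or of $H_n$ has at most $11^{n/3}$ cells. For all sufficiently large $n$ we have $F(n)>2.17^n$.
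\end{thm}

Our tool is a polynomial $\Phi_P(\tau)$ attached to a $\Delta$-polytope $P$. Suppose $P$ is the moment polytope of a torus orbit closure in a maximal orthogonal Grassmannian. Up to normalization, the coefficients of $\Phi_P$ are then the intersection numbers of that orbit closure with one special Schubert variety and several hyperplanes. In general we define them on the type $B$ permutohedral variety, using the Chern classes of the isotropic tautological class of Eur, Fink, Larson, and Spink \cite{EFLS}.

Section \ref{S:additive} shows that $\Phi$ is additive over cells and multiplicative over components, and evaluates it on $H_n$. The valuative behavior of such intersection numbers is known from \cite{EFLS}, and we include a direct argument.

Section \ref{S:monotone} contains the main step: $\Phi_P$ dominates, coefficient by coefficient, the sum of its values on two opposite coordinate faces of $P$. We prove this by pushing classes forward along a coordinate projection, a method used for matroids by Berget, Eur, Spink, and Tseng \cite{BEST}. It reduces the estimate for an arbitrary cell to the case of a tetrahedron.

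Section \ref{S:construction} constructs one subdivision of each $H_n$ that gives all of our lower bounds. It is a type $D$ counterpart of Speyer's tree spaces \cite{Sp1}. The underlying chain of tetrahedra is the polytope of a binary tree model \cite{BW}; these models were related to spinor varieties in \cite{SV}. Section \ref{S:bounds} completes the proofs.

\section{Preliminaries 1: Delta-Matroid Polytopes}

\subsection{Coordinate Faces}
Let $P$ be a $\Delta$-polytope on $E$. For $t\in\R^E$, let $h_P(t)$ be the maximum of $\langle t,\cdot\rangle$ on $P$, and let $P^t$ be the face on which it is attained. Faces of $P$ are again $\Delta$-polytopes.

For $i\in E$, let $P_i^+$ and $P_i^-$ be the faces on which the $i$th coordinate is $+1$ and $-1$, regarded as polytopes on $E\setminus i$. We say that $i$ \emph{varies} on $P$ if both are nonempty, and that $i$ is \emph{constant} otherwise. If one of these faces has dimension $n-1$, we call it a \emph{coordinate facet}.

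The hyperplanes $t_i=0$ and $t_i=\pm t_j$ cut $\R^E$ into a fan $\Sigma_E$, whose maximal cones we call \emph{chambers}. It refines the normal fan of every $\Delta$-polytope on $E$.

\begin{lemma}\label{L:exchange}
Suppose $i$ varies on $P$, and let $x$ be interior to a chamber of $\Sigma_{E\setminus i}$. Then the vertices $(P_i^+)^x$ and $(P_i^-)^x$ differ in at most one coordinate.
\end{lemma}

\begin{proof}
Extend $x$ to $t\in\R^E$ by setting $t_i=\frac12\bigl(h_{P_i^-}(x)-h_{P_i^+}(x)\bigr)$. The face $P^t$ has exactly the two given vertices, so it is an edge. Its ends already differ in coordinate $i$.
\end{proof}

\subsection{Fundamental Graphs}
For a sign vector $v$ and $S\subset E$, let $v^S$ be obtained from $v$ by changing the signs in $S$. If $v$ is a vertex of $P$, the \emph{fundamental graph} $G_v$ has vertex set $E$, and has an edge $S$ whenever $v^S$ is adjacent to $v$ in $P$. Singletons $S$ are loops, which count as odd cycles.

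After changing the signs of coordinates, the tangent cone of $P$ at $v$ is generated by the indicator vectors of the edges of $G_v$. Hence $\dim P=n$ if and only if every component of $G_v$ contains an odd cycle. The face of $P$ on which the $i$th coordinate equals $v_i$ has fundamental graph $G_v-i$ at $v$. We recall a standard fact with its proof.

\begin{lemma}\label{L:components}
If $P$ is even, then for every vertex $v$, the components of $P$ and of $G_v$ define the same partition of $E$.
\end{lemma}

\begin{proof}
Let $E=A\sqcup B$. If $P$ is a product along this partition, then no edge of $G_v$ joins $A$ to $B$.

Conversely, suppose no edge of $G_v$ does so, and let $v'=v^S$ be adjacent to $v$, say with $S\subset A$. If an edge of $G_{v'}$ joined $A$ to $B$, some vertex $v''$ would differ from $v$ in exactly one coordinate of $B$. Write $v''-v$ as a nonnegative combination of edge vectors at $v$. No cancellation occurs in any coordinate, and each edge vector involving $B$ has two nonzero coordinates in $B$. This is a contradiction.

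Since the edge graph of $P$ is connected, every edge of $P$ is parallel to $\R^A$ or to $\R^B$. A vertex maximizes a linear function exactly when no edge at that vertex increases it. Therefore $h_P(t_A,t_B)=h_P(t_A,0)+h_P(0,t_B)$, and $P$ is a product.
\end{proof}

By a \emph{tetrahedron} we mean a three-dimensional even $\Delta$-polytope on three elements, that is, $\pm H_3$.

\begin{lemma}\label{L:facet}
Let $n\ge1$, and let $P$ be an $n$-dimensional $\Delta$-polytope that is not a product of tetrahedra. Then $P$ has a coordinate facet. If $P$ is even and connected, it has a connected coordinate facet.
\end{lemma}

\begin{proof}
Suppose first that some component $K$ of some $G_v$ is not a cycle of length at least three. Let $C$ be a shortest odd cycle in $K$. If $K$ has vertices outside $C$, choose one, $i$, at maximal distance from $C$. Then $K-i$ is connected and contains $C$. Otherwise $K=C$ by minimality, so $K$ is a single vertex $i$ with a loop. In either case every component of $G_v-i$ contains an odd cycle, which gives a coordinate facet. If $P$ is even and connected, we are in the first case, and the facet is connected by Lemma \ref{L:components}.

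Suppose instead that every $G_v$ is a disjoint union of odd cycles of length at least three. Then $P$ is even and simple. If $S$ and $S'$ are disjoint edges of $G_v$, they span a two-dimensional face with vertices among $v,v^S,v^{S'},v^{S\cup S'}$. Since $v^S$ and $v^{S'}$ cannot be adjacent, $v^{S\cup S'}$ lies in $P$.

Assume that $G_v$ has a cycle $1,2,\dots,k$ with $k\ge5$. Then $P$ contains
\[
v^{\{2,3\}},\qquad v^{\{1,2,3,4\}},\qquad v^{\{1,2,3,k\}}.
\]
These differ from $v'=v^{\{1,2\}}$ in $\{1,3\}$, $\{3,4\}$, and $\{3,k\}$. Two vertices of an even $\Delta$-polytope that differ in two coordinates are adjacent, because they are its only vertices on a square face of the cube. So $3$ has at least three neighbors in $G_{v'}$, a contradiction. All the cycles are therefore triangles, and $P$ is a product of tetrahedra by Lemma \ref{L:components}.
\end{proof}

\section{Preliminaries 2: Piecewise Polynomials}

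The fan $\Sigma_E$ is unimodular for the lattice $\Z^E$ and defines a smooth projective toric variety $X_E$. For a chamber $\sigma$, let $e_\sigma$ be the product of the $n$ primitive inward linear forms defining its facets. On the chamber $|t_1|\ge\dots\ge|t_n|$ with prescribed signs,
\[
e_\sigma=(|t_1|-|t_2|)\cdots(|t_{n-1}|-|t_n|)\,|t_n|.
\]

A \emph{piecewise polynomial} is a continuous function $f$ on $\R^E$ that equals a polynomial $f_\sigma$ on each chamber. We use the following standard facts \cite{Bri,Ful,KP}.
\begin{enumerate}
\item Piecewise polynomials form the equivariant Chow ring of $X_E$ with real coefficients.
\item The sum $\sum_\sigma f_\sigma/e_\sigma$ is a polynomial. Its constant term, written $\int_E f$, is the degree of the ordinary Chow class of $f$. Degrees are unchanged by refining a fan.
\item A piecewise linear function $u$ represents the divisor $\sum u(\rho)D_\rho$, where $\rho$ runs over the primitive ray generators.
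\end{enumerate}
For $F\subset E$, we write $\int_F f$ for the degree on $X_F$ of the restriction of $f$ to $\R^F$. In particular $\int_\varnothing f=f(0)$. Power series are treated one degree at a time.

\subsection{Positive Classes}
For $x\in\R^E$, let $f^x$ be the piecewise polynomial that is given near a general $t$ by $f_\sigma$, where $\sigma$ is the chamber containing $x+\delta t$ for small $\delta>0$. For example, $(h_P)^x=h_{P^x}$. We call $f$ \emph{positive} if
\[
\int_F f^x\ge0\qquad\text{for all $x\in\R^E$ and all $F\subset E$}.
\]

\begin{lemma}\label{L:positive}
Let $f$ be positive and let $F\subset E$. Then $\int_F fu\ge0$ if $u$ is a nonnegative piecewise linear function, or a product of convex piecewise linear functions.
\end{lemma}

\begin{proof}
The restriction of $f$ to $\R^F$ is positive, so we may take $F=E$. We first show that $f$ has nonnegative degree on every orbit closure $V(\rho)$.

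The cone $\rho$ is generated by signed indicator vectors of a chain $\varnothing=S_0\subsetneq S_1\subsetneq\dots\subsetneq S_d$. Remove from $E$ one element of each $S_k\setminus S_{k-1}$, and call the remaining set $E'$. Then $\Z^{E'}$ is a complement to the lattice spanned by $\rho$, so the corresponding subtorus acts as the dense torus of $V(\rho)$. The fan of $V(\rho)$ is cut out in $\R^{E'}$ by the hyperplanes containing $\rho$, and is refined by $\Sigma_{E'}$. The restriction of $f$ to $V(\rho)$ is represented by $f^x|_{\R^{E'}}$, for $x$ in the relative interior of $\rho$. Its degree is $\int_{E'}f^x\ge0$.

It remains to see that $u$ represents a nonnegative combination of orbit closures. In the first case this is fact (3). A convex piecewise linear function becomes nonnegative after subtracting a linear function, and its class restricts to such a class on each orbit closure. The second case follows by induction on the number of factors.
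\end{proof}

\subsection{Projection}
Fix $l\in E$. On a chamber $\sigma$ of $\Sigma_{E\setminus l}$, list the functions $0$ and $\pm t_j$, for $j\ne l$, in increasing order as $b_1<\dots<b_q$. The chambers of $\Sigma_E$ over $\sigma$ correspond to the $q+1$ intervals for $t_l$. Let $f_0,\dots,f_q$ be the polynomials giving $f$ on them. By continuity, $t_l-b_k$ divides $f_k-f_{k-1}$. Define
\begin{equation}\label{E:push}
(\partial_l f)_\sigma=\sum_{k=1}^q\frac{f_k-f_{k-1}}{t_l-b_k}\bigg|_{t_l=0}.
\end{equation}

\begin{lemma}\label{L:push}
The function $\partial_lf$ is a piecewise polynomial, and $\int_Ff=\int_{F\setminus l}\partial_lf$ whenever $l\in F\subset E$.
\end{lemma}

\begin{proof}
If $\sigma_k$ is the $k$th chamber over $\sigma$, then
\[
\frac1{e_{\sigma_k}}=\frac1{e_\sigma}\Bigl(\frac1{t_l-b_k}-\frac1{t_l-b_{k+1}}\Bigr),
\]
where terms involving $b_0$ or $b_{q+1}$ are omitted. Summation by parts shows that the sum in \eqref{E:push}, before setting $t_l=0$, equals $e_\sigma\sum_kf_k/e_{\sigma_k}$. This is the localization formula for the equivariant pushforward along $X_E\to X_{E\setminus l}$. Both assertions follow when $F=E$.

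For general $F$, it suffices to see that $\partial_l$ commutes with setting the variables outside $F$ to zero. Use chambers on which these variables are smallest in absolute value. The corresponding $b_k$ all become $0$, and their terms in \eqref{E:push} telescope into the single term for the break at $0$.
\end{proof}

\section{Result 1: An Additive Polynomial}\label{S:additive}

Let $P$ be a $\Delta$-polytope on $E$. For $t\in\R^E$, choose a vertex $\eps$ of $P^t$ and put
\[
c_P(t)=\prod_{i\in E}(1+\eps_it_i).
\]
Along an edge of $P^t$, either one sign $\eps_i$ changes and $t_i=0$, or two signs change and $\eps_it_i+\eps_jt_j=0$. So $c_P(t)$ does not depend on the choice, and $c_P$ is a piecewise polynomial. Note that $(c_P)^x=c_{P^x}$. Define
\[
\Phi_P(\tau)=\int_E c_P\,e^{\tau h_P}\ \in\ \R[\tau].
\]
This is unchanged by permuting the coordinates or changing their signs, and it equals $1$ if $E=\varnothing$.

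\begin{prop}\label{P:additive}
We have $\Phi_{P\times Q}=\Phi_P\Phi_Q$. If $P_1,\dots,P_N$ are the cells of a subdivision of $P$, then $\Phi_P=\sum_k\Phi_{P_k}$.
\end{prop}

\begin{proof}
For a pointed cone $C$, let $L(C)$ be the rational function $\int_Ce^{\langle t,y\rangle}dy$. It extends to a valuation on polyhedral cones that vanishes on cones containing a line, and polarity preserves linear relations among indicator functions of cones \cite{Bar}. The polar of a chamber $\sigma$ has $L=1/e_\sigma$, and the polar of a lower-dimensional cone contains a line. Hence the sum of $1/e_\sigma$ over the chambers in the normal cone of a vertex $\eps$ is $L(T_\eps P)$, where $T_\eps P$ is the tangent cone.

Put $g(u)=(1+u)e^{\tau u}$. We conclude that $\Phi_P$ is the value at $t=0$ of the power series
\begin{equation}\label{E:vertex}
\sum_{\eps}L(T_\eps P)\prod_{i\in E}g(\eps_it_i).
\end{equation}
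This series is multiplicative. In a subdivision, each vertex $\eps$ of a cell is a vertex of $P$, and the tangent cones of the cells containing $\eps$ tile $T_\eps P$. So the series is also additive.
\end{proof}

\begin{prop}\label{P:values}
The $n$-cube has $\Phi=(2+2\tau)^n$. For $n\ge3$,
\[
\Phi_{H_n}=(2+2\tau)^n-2^{n-1}\Bigl(2\sum_{k<n}\frac{(2\tau)^k}{k!}+\frac{(2\tau)^n}{n!}\Bigr).
\]
In particular, a tetrahedron has polynomial
\[
\Theta(\tau)=8\tau+8\tau^2+\tfrac83\tau^3=\tfrac83\bigl((1+\tau)^3-1\bigr).
\]
\end{prop}

\begin{proof}
For the segment $[-1,1]$, the series \eqref{E:vertex} is $(g(t)-g(-t))/t$. This gives the first formula.

The cube is subdivided into $H_n$ and $2^{n-1}$ corner simplices. Take the corner spanned by $(1,\dots,1)$ and its neighbors, and put $t_0=0$ and $G(u)=g(-u)/g(u)$. Then \eqref{E:vertex} becomes
\[
\prod_{i=1}^ng(t_i)\cdot\sum_{k=0}^n\frac{G(t_k)}{\prod_{j\ne k}(t_j-t_k)}.
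\]
The sum is $(-1)^n$ times a divided difference of $G$. Its value at $t=0$ is the coefficient of $u^n$ in $G(-u)=\frac{1+u}{1-u}e^{2\tau u}$, which is the expression in parentheses. Now apply Proposition \ref{P:additive}.
\end{proof}

\section{Result 2: $\Phi_P\succeq\Phi_{P_i^+}+\Phi_{P_i^-}$}\label{S:monotone}

For polynomials in $\tau$, we write $\Phi\succeq\Psi$ if $\Phi-\Psi$ has nonnegative coefficients.

Suppose $i$ varies on $P$. Write $c_\pm$ and $h_\pm$ for the functions on $\R^{E\setminus i}$ attached to $P_i^\pm$, and put
\[
\bar c=\tfrac12(c_++c_-),\qquad \bar h=\tfrac12(h_++h_-),\qquad a=\tfrac12(h_+-h_-).
\]
By Lemma \ref{L:exchange}, on each chamber $a$ is either $0$ or one of the functions $\pm t_j$, and $c_\pm=\bar c\,(1\pm a)$. It follows that
\begin{equation}\label{E:local}
h_P=\bar h+|t_i+a|,\qquad
c_P=\begin{cases}\bar c\,(1+a)(1+t_i)&\text{if }t_i\ge-a,\\ \bar c\,(1-a)(1-t_i)&\text{if }t_i\le-a.\end{cases}
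\end{equation}
The two expressions for $c_P$ differ by $2\bar c\,(t_i+a)$.

\begin{lemma}\label{L:c}
The class $c_P$ is positive.
\end{lemma}

\begin{proof}
Since $(c_P)^x=c_{P^x}$, it suffices to prove $\int_Fc_P\ge0$ for all $P$ and $F$. We use induction on $|F|$. The value for $F=\varnothing$ is $1$. Let $i\in F$. If $i$ is constant on $P$, then $\partial_ic_P=0$. Otherwise \eqref{E:local} gives $\partial_ic_P=2\bar c=c_++c_-$. Now apply Lemma \ref{L:push}.
\end{proof}

As $h_P$ is convex, Lemma \ref{L:positive} shows that $\Phi_P\succeq0$. We need one more positive class. When $i$ varies on $P$, define a piecewise polynomial on $\R^{E\setminus i}$ by
\[
s_{P,i}=\bar c\,(1-a^2)=c_+(1-a)=c_-(1+a).
\]

\begin{lemma}\label{L:s}
The class $s_{P,i}$ is positive.
\end{lemma}

\begin{proof}
For $x\in\R^{E\setminus i}$, let $P'$ be the face of $P$ maximizing $(x,-a(x))$. Its two coordinate faces in direction $i$ are $(P_i^\pm)^x$, so $(s_{P,i})^x=s_{P',i}$. It therefore suffices to prove $\int_Fs_{P,i}\ge0$ for all $P$ and all $F\subset E\setminus i$. We use induction on $|F|$, the value for $F=\varnothing$ being $1$.

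Write $Q=P_i^+$ and $Q'=P_i^-$, so that
\[
s:=s_{P,i}=c_Q\bigl(1+\tfrac12(h_{Q'}-h_Q)\bigr).
\]
The same formula holds with $Q$ and $Q'$ interchanged. Choose $l\in F$ and write $t=t_l$. For the rest of the proof, $\bar c,\bar h,a$ denote the functions of \eqref{E:local} for the pair $(Q,l)$, and $\bar h',a'$ denote those for $(Q',l)$, whenever they are defined.

{\bf Case 1:} $l$ is constant on both $Q$ and $Q'$.

Then $s$ has no breaks as a function of $t$, and $\partial_ls=0$.

{\bf Case 2:} $l$ varies on exactly one of them.

By symmetry we may assume that it varies on $Q'$. Then $c_Q=(1\pm t)c_R$, where $R$ is obtained from $Q$ by dropping coordinate $l$. The only break of $s$ is at $t=-a'$, where its two expressions differ by $(1\pm t)c_R\,(t+a')$. Thus $\partial_ls=c_R$, and Lemmas \ref{L:push} and \ref{L:c} apply.

{\bf Case 3:} $l$ varies on both.

We claim that
\begin{equation}\label{E:abs}
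\partial_l\bigl(c_Q\,|t+a'|\bigr)=2\bar c\,\bigl(1+|a-a'|\bigr).
\end{equation}
On a chamber where $a'>a$, the break at $-a'$ contributes $2\bar c\,(1-a)$ and the break at $-a$ contributes $2\bar c\,a'$. Where $a'<a$, they contribute $2\bar c\,(1+a)$ and $-2\bar c\,a'$. Where $a'=a$, the single break contributes $2\bar c$. This proves \eqref{E:abs}, and the last computation also gives $\partial_l(c_Q|t+a|)=2\bar c$.

Since $\partial_lc_Q=2\bar c$, we obtain
\[
\partial_ls=2\bar c\,\Bigl(1+\tfrac12\bigl(\bar h'-\bar h+|a'-a|\bigr)\Bigr).
\]
Now $2\bar c=c_{Q_l^+}+c_{Q_l^-}$, and
\[
s_{P_l^\pm,\,i}=c_{Q_l^\pm}\Bigl(1+\tfrac12\bigl(\bar h'-\bar h\pm(a'-a)\bigr)\Bigr).
\]
Therefore
\[
\partial_ls=s_{P_l^+,\,i}+s_{P_l^-,\,i}+c_{Q_l^+}\max(0,a-a')+c_{Q_l^-}\max(0,a'-a).
\]
Apply $\int_{F\setminus l}$. The first two terms are nonnegative by induction. The two maxima are nonnegative and linear on each chamber, so the last two terms are nonnegative by Lemmas \ref{L:positive} and \ref{L:c}.
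\end{proof}

\begin{prop}\label{P:monotone}
If $i$ varies on $P$, then $\Phi_P\succeq\Phi_{P_i^+}+\Phi_{P_i^-}$.
\end{prop}

\begin{proof}
We return to the notation of \eqref{E:local} for $(P,i)$. Reading quotients by $a$ as power series in $a$, we have
\begin{align*}
\partial_i\bigl(c_Pe^{\tau h_P}\bigr)
&=\bar c\,e^{\tau\bar h}\,\frac{(1+a)e^{\tau a}-(1-a)e^{-\tau a}}{a}\\
&=\bar c\,e^{\tau\bar h}\Bigl((1+a)e^{\tau a}+(1-a)e^{-\tau a}+(1-a^2)\frac{e^{\tau a}-e^{-\tau a}}a\Bigr)\\
&=c_+e^{\tau h_+}+c_-e^{\tau h_-}+2s_{P,i}\sum_{p,q\ge0}\frac{\tau^{p+q+1}}{(p+q+1)!}\,h_+^ph_-^q .
\end{align*}
The functions $h_\pm$ are convex, so $\int_{E\setminus i}s_{P,i}h_+^ph_-^q\ge0$ by Lemmas \ref{L:positive} and \ref{L:s}. The result follows from Lemma \ref{L:push}.
\end{proof}

\begin{cor}\label{C:lower}
Let $P$ be an $n$-dimensional $\Delta$-polytope on $n$ elements. Then $\Phi_P\succeq\Theta^k$ for some $k\ge0$. If $P$ is even with $j$ components, then $\Phi_P\succeq\Theta^j$.
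\end{cor}

\begin{proof}
By Lemma \ref{L:facet}, we can pass to coordinate facets repeatedly until we reach a product of tetrahedra, possibly with no factors. No step increases a coefficient of $\Phi$, by Proposition \ref{P:monotone} and the nonnegativity of $\Phi$. This proves the first assertion.

If $P$ is even and connected, each facet can be chosen connected, and we end at a single tetrahedron. So $\Phi_P\succeq\Theta$. The second assertion follows by multiplicativity.
\end{proof}

\section{Result 3: A Subdivision with Many Cells}\label{S:construction}

\subsection{The Height Function}
Put $m=n-2$, and index the coordinates by $0,1,\dots,m+1$. For a vertex $\eps$ of $H_n$, let $z_k=\eps_0\eps_1\cdots\eps_k$, so that $z_0=\eps_0$ and $z_m=\eps_{m+1}$.

Let $\nu(k)$ be the exponent of $2$ in $k$. Choose \emph{weights} $w_1,\dots,w_{m-1}$ that are distinct powers of $4$, with $w_k<w_l$ whenever $\nu(k)<\nu(l)$. For $t\in\R^n$, let $C(t)$ be the convex hull of the vertices of $H_n$ that maximize
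\[
W_t(\eps)=\langle t,\eps\rangle+\sum_{k=1}^{m-1}w_kz_k .
\]
The $n$-dimensional polytopes $C(t)$ are the cells of a regular polyhedral subdivision $\mathcal S_n$ of $H_n$, and each of them determines $t$.

\begin{lemma}
Every $C(t)$ is an even $\Delta$-polytope. Moreover, $\mathcal S_n$ is induced by the valuations of the principal Pfaffians of a skew-symmetric matrix over $\mathbb Q(\!(\xi)\!)$.
\end{lemma}

\begin{proof}
Let $\eps,\eps'$ be distinct maximizers. The set $\{k:z_k\ne z'_k\}$ is a disjoint union of maximal intervals. If there is one interval, then $\eps$ and $\eps'$ differ in exactly two coordinates. If there are several, exchange $z$ and $z'$ on one of them. This produces two other vertices with the same sum and the same total value of $W_t$. Both are maximizers, so $\eps$ and $\eps'$ are not adjacent in $C(t)$.

For the second assertion, put $w_0=w_m=0$ and $M_{kl}=\xi^{w_k+\dots+w_{l-1}}$ for $k<l$. The Pfaffian on an even set $S=\{s_1<s_2<\cdots\}$ is $M_{s_1s_2}M_{s_3s_4}\cdots$. Indeed, by induction, the terms after the first in its first row expansion cancel in consecutive pairs. If $S$ is the set of negative coordinates of $\eps$, this Pfaffian has valuation $\frac12\sum_kw_k(1-z_k)$.
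\end{proof}

\subsection{Admissible Sets}
For $1\le k<k'\le m$, the \emph{cut} of the pair $(k,k')$ is the index $p\in[k,k'-1]$ of largest weight. The pair is \emph{good} if $k<p<k'-1$. A set $J\subset[1,m]$ is \emph{admissible} if every two consecutive elements of $J$ form a good pair.

\begin{prop}\label{P:cells}
Each admissible set of size $j\ge1$ gives $2^{n-3j}$ cells of $\mathcal S_n$ with exactly $j$ components. Different sets give different cells.
\end{prop}

\begin{proof}
We will choose numbers $\alpha_k,t_k,\beta_k$ for $1\le k\le m$, subject to $\beta_k+\alpha_{k+1}=w_k$, and put $t_0=\alpha_1$ and $t_{m+1}=\beta_m$. Then
\begin{equation}\label{E:split}
W_t(\eps)=\sum_{k=1}^m\bigl(\alpha_kz_{k-1}+t_k\eps_k+\beta_kz_k\bigr).
\end{equation}
Each triple $(z_{k-1},\eps_k,z_k)$ is one of the four vertices of $H_3$.

Let $J$ be admissible. Break $[1,m]$ between $p$ and $p+1$ for each of the $j-1$ cuts $p$ of consecutive elements of $J$. Each resulting interval contains one element of $J$, its \emph{root}, and no root is next to a break. At a root set $\alpha_k=t_k=\beta_k=0$, so that all four triples maximize the $k$th term of \eqref{E:split}.

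Now move to the right from a root, within its interval. At index $k$, the number $\alpha_k=w_{k-1}-\beta_{k-1}$ is already determined. The rules below make it a signed sum of the weights passed so far, so it is nonzero.
\begin{enumerate}
\item If $k$ is not a cut, choose a sign $\eta$ and put $\beta_k=\eta\alpha_k$ and $t_k=-\eta|\alpha_k|$. Then $(\alpha_k,t_k,\beta_k)$ is a negative multiple of a vertex of $H_3$. The $k$th term is maximized at exactly the other three vertices.
\item If $k$ is a cut, put $\beta_k=w_k/2$ and $t_k=-\alpha_k$. The weights passed are distinct powers of $4$ smaller than $w_k$, so $|\alpha_k|<w_k/3$. The $k$th term is therefore maximized exactly when $z_k=1$, that is, when $\eps_k=z_{k-1}$.
\end{enumerate}
Move to the left from each root in the same way, interchanging the roles of $\alpha$ and $\beta$. At a cut $p$ this gives $\alpha_{p+1}=w_p/2$, so all the constraints hold.

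The terms of \eqref{E:split} can be maximized simultaneously: choose any triple at each root and extend it outward. The intervals fit together because both sides of a cut $p$ require $z_p=1$. Hence the vertices of $C(t)$ are exactly the simultaneous maximizers, and $C(t)$ is a product with one factor for each interval. The coordinates $0$ and $m+1$ belong to the first and last factors.

Each factor is built from a tetrahedron by steps (1) and (2). We check that these steps preserve full dimension and connectedness. Step (2) only renames a coordinate. Step (1) replaces a coordinate $z$ by two coordinates $(\eps,z')$ with product $z$, allowing three of their four sign patterns. On these three patterns $z$ is an affine function of $(\eps,z')$. So the new polytope maps affinely onto the old one, and some two vertices have the same image. Thus the dimension increases. Those two vertices differ only in $\eps$ and $z'$. Each factor of a product with constant parity has constant parity, so these two coordinates lie in the same component. A product decomposition of the new polytope would therefore give one of the old polytope.

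Thus $C(t)$ is a cell with $j$ components. A sign was chosen at $m-j-2(j-1)=n-3j$ indices. Finally, the cell determines $t$. The vector $t$ determines $J=\{k\in[1,m]:t_k=0\}$, and then each sign $\eta$, which is opposite to the sign of $t_k$.
\end{proof}

\begin{example}
For $n=6$ the largest of $w_1,w_2,w_3$ is $w_2$. The nonempty admissible sets are the four singletons and $\{1,4\}$. They give $32$ connected cells and one product of two tetrahedra.
\end{example}

\section{Computing the Bounds}\label{S:bounds}

\subsection{A Fixed Number of Components}
\begin{proof}[Proof of Theorem \ref{T:sharp}]
Suppose a subdivision of $H_n$ has $N_j$ cells with $j$ components. Proposition \ref{P:additive}, Proposition \ref{P:values}, and Corollary \ref{C:lower} give
\[
\sum_{j\ge1}N_j\,\Theta^j\ \preceq\ \Phi_{H_n}\ \preceq\ (2+2\tau)^n .
\]
The coefficient of $\tau$ in $\Phi_{H_n}$ is $(n-2)2^n$, so $8N_1\le(n-2)2^n$. The coefficient of $\tau^j$ gives $8^jN_j\le2^n\binom nj$.

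Every singleton is admissible, so $\mathcal S_n$ has $(n-2)2^{n-3}$ connected cells by Proposition \ref{P:cells}.

If a pair $(k,k')$ is not good, its cut $p$ is an end of $[k,k'-1]$. Since $p\pm2^{\nu(p)}$ is divisible by $2^{\nu(p)+1}$, we then have $k'-k\le2^{\nu(p)}$. The number of pairs that are not good is thus at most
\[
2\sum_{p<m}2^{\nu(p)}\le2m(1+\log_2m).
\]
For fixed $j$, all but $O(n^{j-1}\log n)$ of the $j$-subsets of $[1,m]$ are therefore admissible. Proposition \ref{P:cells} gives the asymptotic formula.
\end{proof}

Every component of a cell in $H_n$ has at least three elements. So $F(n)=F_1(n)$ for $n=3,4,5$, where the values are $1$, $4$, and $12$.

\subsection{All Cells}
\begin{proof}[Proof of Theorem \ref{T:total}]
Choose $\tau>0$ with $(1+\tau)^3=11/8$. Then $\Theta(\tau)=1$, so every cell $P$ has $\Phi_P(\tau)\ge1$ by Corollary \ref{C:lower}. For a subdivision of the cube or the demicube, the sum of these numbers is at most $(2+2\tau)^n=11^{n/3}$.

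For the lower bound, Proposition \ref{P:cells} gives $F(n)\ge2^n\sum_J8^{-|J|}$, summed over the nonempty admissible sets. For $r\ge1$, consider the nonempty admissible subsets of $[1,2^r]$. Let $A_r$, $B_r$, and $C_r$ be the sums of $8^{-|J|}$ over those containing neither end, only the left end, and both ends. Every interval of positive integers has a unique element maximizing $\nu$, so admissibility depends only on $\nu$. It is invariant under reflecting $[1,2^r]$, and the sets containing only the right end also contribute $B_r$.

Split $[1,2^{r+1}]$ into halves. A set meeting both halves is admissible exactly when both parts are admissible and it avoids $2^r$ and $2^r+1$. Hence
\[
A_{r+1}=2(A_r+B_r)+A_r^2,\qquad B_{r+1}=B_r+C_r+A_rB_r,\qquad C_{r+1}=B_r^2 .
\]
The first values are
\[
\begin{array}{c|cccc}
r&1&2&3&4\\\hline
A_r&0&1/4&13/16&673/256\\
B_r&1/8&1/8&11/64&335/1024\\
C_r&0&1/64&1/64&121/4096
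\end{array}
\]
and so $1+A_5=(1+A_4)^2+2B_4=905921/65536>13.8$.

Divide an initial segment of $[1,m]$ into $\lfloor m/32\rfloor$ blocks of length $32$. In each block choose an admissible set, possibly empty, that avoids the two ends of the block. The union is admissible, since the cut of two elements in different blocks is a multiple of $32$. Therefore
\[
F(n)\ge2^n\bigl(13.8^{\lfloor(n-2)/32\rfloor}-1\bigr).
\]
As $1.085^{32}<13.7$, this exceeds $2.17^n$ for large $n$.
\end{proof}

The exact value of $F(n)$ for $n\ge6$ is not determined by these results, and neither is its exponential growth rate within the interval $[2.17,\,11^{1/3}]$.

\end{document}
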